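\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Obs}[Thm]{Observation}
\theoremstyle{definition}
\newtheorem{Df}[Thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Chim}{Chim}
\newcommand{\Ch}[3]{\Chim^{#1}_{#2}(#3)}
\newcommand{\define}[1]{\textbf{#1}}

\title{On longest edges of smooth combinatorial products of simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Curtis, Le and Lowen which identifies the lattice weak Minkowski summands of smooth combinatorial products of simplices with the Nakajima polytopes. It rests on one observation: in a smooth combinatorial product of simplices, an edge of greatest lattice length is parallel to every facet but two. Projecting along this edge sets up an induction, which also shows that the summands have quadratic triangulations and are relatively IDP.
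\end{abstract}

\maketitle

\section{Introduction}

This paper concerns \emph{smooth combinatorial products of simplices}. These are the lattice polytopes that have the face poset of a product of simplices and whose primitive edge directions at each vertex extend to a lattice basis. Curtis, Le and Lowen \cite{CLL} recently determined their lattice weak Minkowski summands and deduced strong covering properties for them. We show that their classification follows quickly from the following structural statement.

\begin{Thm}\label{thm:edge}
Let $P$ be a full-dimensional smooth combinatorial product of simplices, and let $pq$ be an edge of $P$ of greatest lattice length. Then $pq$ is parallel to every facet of $P$ that contains neither $p$ nor $q$.
\end{Thm}
\noindent
The reason is a congruence. If $pq$ has lattice length $k$, then the lattice heights of $p$ and $q$ over such a facet agree modulo $k$. Each height is also the length of an edge, so both lie in $\{1,\dots,k\}$, and they must be equal.

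Theorem~\ref{thm:edge} presents $P$, and all of its summands at once, as \emph{chimneys} over polytopes of the same kind in one dimension less. Polytopes built from a point by integral chimneys are named after Nakajima \cite{Nak}; the definitions are in Section~\ref{sec:wms}. In this way we obtain the main result of \cite{CLL}.

\begin{Thm}[\cite{CLL}]\label{thm:main}
The following conditions on a lattice polytope $Q\subseteq\R^n$ are equivalent.
\begin{enumerate}[(1)]
\item Some smooth combinatorial product of simplices has $Q$ as a weak Minkowski summand.
\item Some smooth combinatorial cube has $Q$ as a weak Minkowski summand.
\item Up to lattice isomorphism, $Q$ is a Nakajima polytope.
\end{enumerate}
\end{Thm}
\noindent
The proof in \cite{CLL} first shows that a smooth combinatorial product of simplices is an iterated Cayley sum, by studying parallel edges in $3$-faces and proving that a directed graph is acyclic. It then converts Cayley sums into chimneys, makes the chimneys integral, and passes to summands. The first step can instead be drawn from Batyrev's theorem on splitting fans \cite{Bat} or from the principal-minor arguments of \cite{Dob,MP,CMS}. Our proof uses none of these results, and no Cayley sums or determinants. It needs only textbook facts about polytopes.

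Nakajima polytopes have quadratic triangulations \cite[Corollary 2.9]{HPPS}. We include a proof of this, so the next statement is also established here in full.

\begin{Cor}[\cite{CLL}]\label{cor:quad}
A lattice polytope satisfying the conditions of Theorem~\ref{thm:main} has a regular, unimodular, flag triangulation. This applies in particular to every smooth combinatorial product of simplices.
\end{Cor}
\noindent
Lattice polytopes $Q,Q'\subseteq\R^n$ are \emph{relatively IDP} if each lattice point of $Q+Q'$ is the sum of a lattice point of $Q$ and one of $Q'$. The induction behind Theorem~\ref{thm:main} gives this property directly, without triangulations.

\begin{Thm}[\cite{CLL}; in toric form, {\cite[Corollary 4.2]{Ike}}]\label{thm:idp}
Any two lattice weak Minkowski summands of one smooth combinatorial product of simplices are relatively IDP.
\end{Thm}
\noindent
Taking $Q'$ to be a dilate of $Q$ shows that each summand has the integer decomposition property. Oda \cite{Oda} asked whether all smooth polytopes have this property. The answer is now known to be yes in dimension three (see \cite{CL} and the earlier proof cited there) and for smooth reflexive polytopes of dimension at most nine \cite{CP}. A polytopal proof for smooth combinatorial cubes was given in \cite{Cur}.

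\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects definitions and standard facts. Theorem~\ref{thm:edge} is proved in Section~\ref{sec:structure}. Section~\ref{sec:wms} deduces Theorem~\ref{thm:main} and then treats Corollary~\ref{cor:quad} and Theorem~\ref{thm:idp}. Section~\ref{sec:lit} compares the argument with earlier ones.

\subsection*{AI disclosure}
This paper was written by Claude, an AI system.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polytopes}
Our polytopes are convex and nonempty, and \cite{Zie} is our general reference. A \define{lattice isomorphism} between lattice polytopes $P\subseteq\R^n$ and $Q\subseteq\R^m$ is an affine bijection $\Aff P\to\Aff Q$ that carries $P$ onto $Q$ and $\Z^n\cap\Aff P$ onto $\Z^m\cap\Aff Q$. An affine functional is \define{integral} if it is integer-valued on lattice points. Since $\Z^n\cap\Aff P$ is a translate of a direct summand of $\Z^n$, integral functionals on $\Aff P$ extend to integral functionals on $\R^n$. For the same reason, our notion of lattice isomorphism agrees with the ambient one used in \cite{CLL}.

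For an edge $pq$ of a lattice polytope, write $q-p=kw$ with $k$ a positive integer and $w\in\Z^n$ primitive. Then $k$ is the \define{lattice length} of the edge and $w$ is its \define{primitive direction} at $p$. The polytope is \define{smooth} if, at every vertex, the primitive edge directions extend to a basis of $\Z^n$. Smooth polytopes are simple, and their faces are smooth.

Let $F$ be a facet of a full-dimensional lattice polytope $P$. The \define{height} over $F$ is the affine functional $\ell_F$ that vanishes on $F$, is nonnegative on $P$, and maps $\Z^n$ onto $\Z$. If $P$ is smooth and we take a vertex as origin and its primitive edge directions as basis, then the heights over the facets through that vertex are the coordinate functions. This gives:

\begin{Fact}\label{fact:height}
Let $F$ be a facet of a full-dimensional smooth polytope. Along an edge with exactly one endpoint on $F$, the height $\ell_F$ rises by $1$ with each primitive step away from $F$. Thus the height of the other endpoint is the lattice length of the edge.
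\end{Fact}

\subsection{Weak Minkowski summands}
A polytope $Q\subseteq\R^n$ is a \define{weak Minkowski summand} of $P\subseteq\R^n$ if the normal fan of $P$ refines that of $Q$. Equivalently, each vertex $p$ of $P$ has a \define{partner} in $Q$: a point $q\in Q$ such that every affine functional maximized over $P$ at $p$ is maximized over $Q$ at $q$. We will often just say \emph{summand}. The relation is unaffected by translating either polytope.

\begin{Lm}\label{lm:wms}
Let $Q$ be a weak Minkowski summand of $P$.
\begin{enumerate}[(a)]
\item If $\pi$ is a linear map, then $\pi(Q)$ is a weak Minkowski summand of $\pi(P)$.
\item A translate of $Q$ lies in $\Aff P$.
\item If $P$ is a full-dimensional lattice polytope, then $Q$ is cut out by the inequalities $\ell_F\geq\min_Q\ell_F$, where $F$ runs over the facets of $P$.
\end{enumerate}
\end{Lm}
\begin{proof}
Let $q$ denote a partner of the vertex $p$. For (a), every vertex of $\pi(P)$ has the form $\pi(p)$, and $\pi(q)$ is a partner for it. For (b), a functional constant on $P$ is both maximized and minimized over $Q$ at $q$, so it is constant on $Q$.

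For (c), let $x$ satisfy the inequalities. Let $u$ be any linear functional, and choose $p$ maximizing $u$ over $P$. Up to a constant, $-u$ is a nonnegative combination of the $\ell_F$ with $p\in F$. Each of these is minimized over $Q$ at $q$, so $\ell_F(x)\geq\ell_F(q)$. Hence $u(x)\leq u(q)\leq\max_Q u$. As $u$ was arbitrary, $x\in Q$.
\end{proof}
\noindent
By (b), a lattice polytope $P$ and its lattice summands can be moved by lattice translations into a common linear subspace of dimension $\dim P$. When studying these summands we may therefore take $P$ to be full-dimensional.

\subsection{Triangulations}
A triangulation is \define{unimodular} if its simplices are lattice isomorphic to standard simplices. It is \define{regular} if its maximal simplices are the domains of linearity of a convex function. It is \define{flag} if every set of pairwise adjacent vertices spans a face. A \define{quadratic} triangulation has all three properties.

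\section{The structure theorem}\label{sec:structure}

We use just one feature of the combinatorial type.

\begin{Obs}\label{obs:adjacent}
In a combinatorial product of simplices, a vertex lying off a facet is joined by an edge to a vertex of that facet.
\end{Obs}
\noindent
Indeed, a facet of $\Delta_1\times\dots\times\Delta_r$ is obtained by deleting one vertex $\xi$ from one factor $\Delta_i$. A vertex off this facet has $i$-th coordinate $\xi$, and replacing $\xi$ by another vertex of $\Delta_i$ moves it along an edge into the facet.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $k$ be the lattice length of $pq$, and let $H$ be a facet containing neither $p$ nor $q$. By Observation~\ref{obs:adjacent} and Fact~\ref{fact:height}, each of $\ell_H(p)$ and $\ell_H(q)$ is the lattice length of an edge of $P$. So both lie in $\{1,\dots,k\}$. They are congruent modulo $k$, because $q-p\in k\Z^n$. Hence $\ell_H(p)=\ell_H(q)$.
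\end{proof}

\section{Weak Minkowski summands}\label{sec:wms}

\subsection{Chimney polytopes}
We write points of $\R^n$ as $(y,t)\in\R^{n-1}\times\R$ and put $\pi(y,t)=y$.

\begin{Df}
Let $Q_0\subseteq\R^{n-1}$ be a lattice polytope, and let $f,g$ be integral affine functionals with $g\leq f$ on $Q_0$. The lattice polytope
\[
\Ch{f}{g}{Q_0}=\{(y,t) : y\in Q_0,\ g(y)\leq t\leq f(y)\}
\]
is an \define{integral chimney} over $Q_0$. A \define{Nakajima polytope} is one obtained from a lattice point by forming integral chimneys finitely many times.
\end{Df}
\noindent
We can transport $f$ and $g$ along any lattice isomorphism of the base. So the class of polytopes lattice isomorphic to Nakajima polytopes is also closed under integral chimneys.

\begin{Prop}\label{prop:step}
Let $P$ be a full-dimensional smooth combinatorial product of simplices in $\R^n$, where $n\geq1$. In suitable lattice coordinates, $P_0=\pi(P)$ is a full-dimensional smooth combinatorial product of simplices in $\R^{n-1}$, and there is an integral affine functional $f$ such that every lattice weak Minkowski summand $Q$ of $P$ is an integral chimney
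\[
Q=\Ch{f+b}{a}{Q_0}.
\]
Here $a,b\in\Z$, and $Q_0=\pi(Q)$ is a lattice weak Minkowski summand of $P_0$.
\end{Prop}
\begin{proof}
Let $pq$ be an edge of greatest lattice length. Since $P$ is simple, exactly one facet $F$ contains $p$ but not $q$, and exactly one facet $G$ contains $q$ but not $p$. Take $p$ as origin and its primitive edge directions as basis, with that of $pq$ last. Then $\ell_F=t$, and Fact~\ref{fact:height} gives $\ell_G=f(y)-t$ for an integral affine functional $f$. Any other facet either contains $pq$ or is covered by Theorem~\ref{thm:edge}, so its height depends on $y$ alone.

By Lemma~\ref{lm:wms}(c), $Q$ is therefore cut out by $a\leq t\leq f(y)+b$ together with inequalities in $y$ alone. The numbers $a=\min_Q\ell_F$ and $b=-\min_Q\ell_G$ are integers because $Q$ is a lattice polytope. Over each $y\in\pi(Q)$, the fiber of $Q$ is thus the interval $[a,f(y)+b]$, and it is nonempty. This is the asserted description of $Q$. By Lemma~\ref{lm:wms}(a), $Q_0$ is a summand of $P_0$.

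For $Q=P$ we have $a=b=0$, so $P_0\times\{0\}=F$. As a facet of $P$, this is a smooth combinatorial product of simplices of dimension $n-1$.
\end{proof}

For the opposite direction we raise the roof of each chimney, as is done in \cite{CLL}.

\begin{Lm}\label{lm:cube}
If $Q$ is lattice isomorphic to a Nakajima polytope, then it is a weak Minkowski summand of a smooth combinatorial cube of dimension $\dim Q$.
\end{Lm}
\begin{proof}
By Lemma~\ref{lm:wms}(b), such a cube can be translated into $\Aff Q$, so the conclusion is invariant under lattice isomorphism. It holds for a point. By induction, we may assume that $Q=\Ch{f}{g}{Q_0}$, where $Q_0$ is a summand of a smooth combinatorial cube $C_0$ of dimension $\dim Q_0$. If $f=g$ on $Q_0$, then $Q$ is lattice isomorphic to $Q_0$ and we are done.

Otherwise, choose an integer $c$ with $f+c>g$ on $C_0$, and put $C=\Ch{f+c}{g}{C_0}$. Then $\dim C=\dim Q$. The roof and floor of $C$ are disjoint, so $C$ has the face poset of $C_0\times[0,1]$.

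Consider a roof vertex $\hat p=(p,f(p)+c)$, where $p$ is a vertex of $C_0$. After the lattice shear $(y,t)\mapsto(y,t-f(y))$, the primitive edge directions at $\hat p$ are $(0,-1)$ and the vectors $(v,0)$, for $v$ a primitive edge direction of $C_0$ at $p$. So $C$ is smooth at $\hat p$. Now let $q\in Q_0$ be a partner of $p$, and let $u$ be a functional maximized over $C$ at $\hat p$. Then $u$ is nondecreasing in $t$. Also, $y\mapsto u(y,f(y))$ is maximized over $C_0$ at $p$, hence over $Q_0$ at $q$. For $(y,t)\in Q$ it follows that
\[
u(y,t)\leq u(y,f(y))\leq u(q,f(q)),
\]
so $(q,f(q))$ is a partner of $\hat p$. Symmetrically, $C$ is smooth at each floor vertex $(p,g(p))$, and this vertex has the partner $(q,g(q))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lm:cube} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) holds because a cube is a product of $1$-simplices. For (1)$\Rightarrow$(3), let $Q$ be a lattice summand of a smooth combinatorial product of simplices $P$. We take $P$ full-dimensional and induct on $\dim P$. If $\dim P=0$, then $Q$ is a lattice point. Otherwise, Proposition~\ref{prop:step} makes $Q$ an integral chimney over a lattice summand $Q_0$ of $P_0$. By induction, $Q_0$ is lattice isomorphic to a Nakajima polytope, and hence so is $Q$.
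\end{proof}

\subsection{Covering properties}
The next lemma is known \cite[Theorem 2.8]{HPPS}. As in \cite{DHZ,HPPS}, we pull back a triangulation of the base and refine it. We use the standard fact that perturbing the lifting heights $\omega$ of a regular subdivision to $\omega+\delta\varphi$, for small $\delta>0$, subdivides each cell as $\varphi$ alone would \cite[Lemma 2.3.16]{DRS}.

\begin{Lm}\label{lm:quad}
If $Q_0$ has a quadratic triangulation $\mathcal T$, then every integral chimney $Q=\Ch{f}{g}{Q_0}$ has a quadratic triangulation.
\end{Lm}
\begin{proof}
Composing a convex function for $\mathcal T$ with $\pi$ shows that the chimneys over the maximal simplices $\sigma$ of $\mathcal T$ form a regular subdivision of $Q$. The lattice points of each cell lie over the vertices of $\sigma$. Choose distinct numbers $\epsilon_y\in(0,1)$, one for each vertex $y$ of $\mathcal T$, and perturb the heights of all lattice points of $Q$ by
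\[
\varphi(y,t)=\tfrac12t(t-1)+\epsilon_yt.
\]
Let $\mathcal S$ be the resulting regular subdivision.

We have $\varphi(y,t+1)-\varphi(y,t)=t+\epsilon_y$. So, for $s\in\R$, a lattice point $(y,t)$ minimizes $\varphi-st$ among the lattice points of its fiber exactly when $s$ lies in
\[
I(y,t)=[\,t-1+\epsilon_y,\ t+\epsilon_y\,].
\]
Here the left end is replaced by $-\infty$ if $t=g(y)$, and the right end by $+\infty$ if $t=f(y)$. Over the vertices of $\sigma$, affine functionals are the maps $(y,t)\mapsto\alpha_y+st$ with $\alpha_y$ and $s$ arbitrary. Hence a set $V$ of lattice points lifts into a common lower face if and only if
\begin{enumerate}[(i)]
\item $\pi(V)$ spans a face of $\mathcal T$, and
\item the intervals $I(v)$, for $v\in V$, have a common point.
\end{enumerate}
The $\epsilon_y$ are distinct modulo $1$. So such a set $V$ has one point over each element of $\pi(V)$, except that one fiber may contribute two consecutive points. Since $\mathcal T$ is unimodular, $V$ is the vertex set of a unimodular simplex. Thus $\mathcal S$ is a unimodular triangulation whose faces are described by (i) and (ii). Both conditions can be tested on pairs: (i) because $\mathcal T$ is flag, and (ii) because pairwise intersecting intervals share a point. So $\mathcal S$ is flag.
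\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quad}]
Use condition (3) of Theorem~\ref{thm:main}, and apply Lemma~\ref{lm:quad} repeatedly, starting from a point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:idp}]
Let $Q,Q'$ be lattice summands of $P$. Again we take $P$ full-dimensional and induct on $\dim P$, dimension $0$ being clear. Proposition~\ref{prop:step} gives $Q=\Ch{f+b}{a}{Q_0}$ and $Q'=\Ch{f+b'}{a'}{Q_0'}$ with the same $f$. Let $(y,t)$ be a lattice point of $Q+Q'$. By induction, $y=z+z'$ for lattice points $z\in Q_0$ and $z'\in Q_0'$. As $f$ is affine, $f(y_1)+f(y_2)=f(z)+f(z')$ whenever $y_1+y_2=y$. Adding the inequalities for $Q$ and $Q'$ therefore gives
\[
t\in[a,\,f(z)+b]+[a',\,f(z')+b'].
\]
These intervals are nonempty and have integer endpoints, so $t=s+s'$ for integers $s$ in the first and $s'$ in the second. Then $(y,t)=(z,s)+(z',s')$ is the required decomposition.
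\end{proof}

\section{Relationship to the literature}\label{sec:lit}

In toric language, a smooth combinatorial product of simplices defines a smooth projective toric variety with a splitting fan. Batyrev \cite[Corollary 4.4]{Bat} showed that such a variety is an iterated projective bundle, now called a generalized Bott tower. In the quasitoric setting \cite{Dob,MP,CMS}, the corresponding step brings a matrix whose principal minors all equal $1$ into unipotent triangular form; see \cite[Lemma 3.3]{MP} and \cite[Lemma 5.1]{CMS}. One can read off from that form that \emph{some} edge is parallel to all but two facets. What we have not found in earlier work is that a longest edge has this property, for a reason that needs no classification.

The triangular form can in turn be recovered from Theorem~\ref{thm:edge}. In the proof of Proposition~\ref{prop:step}, suppose that $pq$ belongs to a simplex factor of dimension $m$. The $m$ edges at $p$ belonging to this factor all end on $G$. Each of them thus has lattice length $\ell_G(p)$ and is a longest edge. Splitting off their $m$ coordinates together and inducting, we find lattice coordinates in which
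\[
P=\bigl\{(z_1,\dots,z_r) : z_i\in\R_{\geq0}^{m_i},\ |z_i|\leq f_i(z_1,\dots,z_{i-1})\text{ for all }i\bigr\}.
\]
Here $|z_i|$ is the sum of the entries of $z_i$, and each $f_i$ is an integral affine functional. This is the usual description of the polytope of a generalized Bott tower.

The arguments of \cite{Bat,Cur,CLL} start with the block $z_1$, that is, with a projection of $P$ onto a simplex. Batyrev finds it by an extremal argument of a different kind, applied to relations among the facet normals. We start with the block $z_r$, where the last chimney is already visible, and this is why no conversion from Cayley sums is needed. The passage from a chimney to its summands in Proposition~\ref{prop:step} has a counterpart in \cite[\S4]{CLL}. Long edges were also used to single out a prism direction by Batyrev and Nill \cite[\S4]{BN}, for a different class of lattice polytopes.

Finally, \cite{CLL} contains a separate theorem on real simple polytopes whose $2$-faces are triangles and trapezoids. Our congruence argument needs the lattice and does not reprove that theorem. None of the results above depends on it.

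\begin{thebibliography}{HPPS21}

\bibitem[Bat91]{Bat}
V.~V. Batyrev, \emph{On the classification of smooth projective toric varieties}, Tohoku Math. J. (2) \textbf{43} (1991), 569--585.

\bibitem[BN07]{BN}
V.~Batyrev and B.~Nill, \emph{Multiples of lattice polytopes without interior lattice points}, Mosc. Math. J. \textbf{7} (2007), 195--207.

\bibitem[CMS10]{CMS}
S.~Choi, M.~Masuda, and D.~Y. Suh, \emph{Quasitoric manifolds over a product of simplices}, Osaka J. Math. \textbf{47} (2010), 109--129.

\bibitem[CP26]{CP}
D.~Corey and S.~Payne, \emph{Quadratic triangulations of smooth reflexive polytopes}, 2026, arXiv:2612.09770.

\bibitem[Cur25]{Cur}
J.~Curtis, \emph{Smooth combinatorial cubes are IDP}, 2025, arXiv:2509.02960.

\bibitem[CLL26]{CLL}
J.~Curtis, T.~Le, and C.~Lowen, \emph{On smooth combinatorial products of simplices}, 2026, arXiv:2609.25181.

\bibitem[CL26]{CL}
J.~Curtis and G.~Liu, \emph{Integer decomposition property of three-dimensional smooth polytopes: a shorter proof}, 2026, arXiv:2610.17270.

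\bibitem[DHZ01]{DHZ}
D.~I. Dais, C.~Haase, and G.~M. Ziegler, \emph{All toric local complete intersection singularities admit projective crepant resolutions}, Tohoku Math. J. (2) \textbf{53} (2001), 95--107.

\bibitem[DRS10]{DRS}
J.~A. De~Loera, J.~Rambau, and F.~Santos, \emph{Triangulations: structures for algorithms and applications}, Algorithms Comput. Math., vol.~25, Springer, 2010.

\bibitem[Dob01]{Dob}
N.~E. Dobrinskaya, \emph{Classification problem for quasitoric manifolds over a given simple polytope}, Funct. Anal. Appl. \textbf{35} (2001), 83--89.

\bibitem[HPPS21]{HPPS}
C.~Haase, A.~Paffenholz, L.~C. Piechnik, and F.~Santos, \emph{Existence of unimodular triangulations---positive results}, Mem. Amer. Math. Soc. \textbf{270} (2021), no.~1321.

\bibitem[Ike09]{Ike}
A.~Ikeda, \emph{Subvarieties of generic hypersurfaces in a nonsingular projective toric variety}, Math. Z. \textbf{263} (2009), 923--937.

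\bibitem[MP08]{MP}
M.~Masuda and T.~Panov, \emph{Semifree circle actions, Bott towers, and quasitoric manifolds}, Sb. Math. \textbf{199} (2008), 1201--1223.

\bibitem[Nak86]{Nak}
H.~Nakajima, \emph{Affine torus embeddings which are complete intersections}, Tohoku Math. J. (2) \textbf{38} (1986), 85--98.

\bibitem[Oda08]{Oda}
T.~Oda, \emph{Problems on Minkowski sums of convex lattice polytopes}, 2008, arXiv:0812.1418.

\bibitem[Zie95]{Zie}
G.~M. Ziegler, \emph{Lectures on polytopes}, Grad. Texts in Math., vol.~152, Springer, 1995.

\end{thebibliography}

\end{document}
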